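\documentclass[a4paper,11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,thmtools,thm-restate}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\tca}{\textsc{tca}}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Sys}{\mathcal S}
\newcommand{\T}{\mathcal T}
\newcommand{\V}{\mathcal V}
\newcommand{\fl}[1]{\lfloor #1\rfloor}
\newcommand{\fr}[1]{\{#1\}}
\newcommand{\op}[1]{\mathsf{#1}}

\title{Decidability of Timed Communicating Automata:\\ A Correction and a Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Timed communicating automata are dense-time automata that exchange clock-carrying messages through unbounded FIFO channels. Clemente (2018) stated that their non-emptiness problem is decidable exactly over polyforests with at most one channel with inequality tests per polytree. We show that this statement needs an exception: a single channel is already undecidable if its receiver may compare a message clock with a local clock by an inequality. With this exception, and with the usual semantics of time passing, the characterisation holds for all clocks and constraints of the original model. Our proof is short. It reaches counter automata by one rescheduling argument and one region construction, without normal forms, quantifier elimination, or register automata.
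\end{abstract}

\section{Introduction}

\emph{Timed automata} \cite{AD} add dense-time clocks to a finite control, and \emph{communicating automata} \cite{BZ} connect finite controls by unbounded FIFO channels. We study their combination, \emph{timed communicating automata} (\tca), as defined by Clemente \cite{Cle}. Processes and messages both carry clocks. The sender of a message chooses initial values for its clocks subject to a constraint, and the receiver checks a second constraint. Clocks may be classical, integral, or fractional, and constraints may involve inequalities, congruences, and the order of fractional parts.

The \emph{non-emptiness problem} asks for a run between given control locations that begins and ends with empty channels. Whether it is decidable depends on the \emph{topology}, the graph formed by the processes and channels. The main theorem of \cite{Cle} says that it is decidable exactly for polyforests in which every polytree has at most one channel with inequality tests.

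\emph{That statement is false as it stands.} The model allows a receive constraint $x-y\sim k$ between a message clock $x$ and a local clock $y$, which we call a \emph{mixed test}. With the mixed test $x=y$, the topology $p\to q$ simulates a two-counter machine (Proposition~\ref{prop:mixed}). We therefore prove the following corrected statement, whose first two conditions are those of \cite{Cle}.

\begin{restatable}{theorem}{thmmain}\label{thm:main}
Non-emptiness of \tca{} over a given topology is decidable if, and only if,
\begin{enumerate}
\item[(i)] the topology is a polyforest,
\item[(ii)] each of its polytrees has at most one channel with inequality tests, and
\item[(iii)] no channel has mixed tests.
\end{enumerate}
\end{restatable}

All other constraints of \cite{Cle} remain available. They include arbitrary send constraints, differences of two message clocks, and modular and fractional comparisons between message clocks and local clocks. We let time pass as it usually does in timed automata, so that processes do not observe each other's delays. This is necessary too: a literal reading of the time elapse rule of \cite{Cle} gives a second counterexample (Remark~\ref{rem:elapse}).

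\paragraph{Technical contribution.}
The argument of \cite{Cle} passes through a chain of normal forms, two quantifier elimination procedures, two auxiliary semantics, and register automata over a cyclic order. We leave the constraints as they are and represent each clock by its \emph{origin}, the date at which it was zero. The decidability proof then has three steps.
\begin{enumerate}
\item An induction that cuts one edge of a tree pairs each send with its receive, while keeping every receiver's date at or after its sender's (Lemma~\ref{lem:schedule}).
\item The origins of a message's clocks can be chosen within a bounded distance of the sender's date or of its own origins (Lemma~\ref{lem:handshake}). This observation replaces all the normal forms and quantifier elimination.
\item A region, together with one counter per channel, then determines the possible steps (Lemma~\ref{lem:simulation}).
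\end{enumerate}
As in \cite{Cle}, we finish with the decidability of counter automata with one zero-tested counter. No lemma of \cite{Cle} is used.

\paragraph{Related work.}
Without clocks, the decidable topologies are the polyforests \cite{Pac,LMP}. Rescheduling their runs into rendezvous form is due to \cite{Pac,HLMS}. For timed processes with untimed channels, \cite{KY,CHSS} let receivers run ahead of senders and store the lead in counters. We take this idea from them, and from \cite{CHSS} also the idea of running the polytrees one after another. The paper \cite{Cle} follows the same outline. Local dates and origins come from the local-time semantics of \cite{BJLY} (see also \cite{GHSW}), and regions from \cite{AD}. Shrinking large gaps between dates is a standard device, used for instance in \cite{AGJK}, which handles mixed tests on behaviours of bounded tree-width.

Timed channels in discrete time are studied in \cite{AAK}. There $p\to q$ is shown to be decidable, while $p\to q\to r$ is undecidable, and so is $p\to q$ with a shared clock. Our reduction for condition (ii) extends their encoding of counters as differences of dates to arbitrary polytrees. We know of no earlier proof that mixed tests make $p\to q$ undecidable.

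\section{Preliminaries}

For $a\in\Q$ we write $\fl a$ and $\fr a$ for its integral and fractional parts. We let $[\varphi]$ be $1$ if $\varphi$ holds and $0$ otherwise. For all $u,v\in\Q$,
\begin{equation}\label{eq:carry}
\fl{u-v}=\fl u-\fl v-\bigl[\fr u<\fr v\bigr],\qquad
\fr{u-v}=\fr u-\fr v+\bigl[\fr u<\fr v\bigr].
\end{equation}

\paragraph{Clock constraints.}
Clocks take values in $\Q_{\ge0}$. In a constraint, a clock of value $a$ is read as $a$ if it is \emph{classical}, as $\fl a$ if it is \emph{integral}, and as $\fr a$ if it is \emph{fractional}. A \emph{constraint} is a Boolean combination of the following atoms, where $k\in\Z$, $m\geq1$, and ${\sim}$ is one of $<,\le,\ge,>$:
\begin{itemize}
\item \emph{inequality atoms} $x\sim k$ and $x-y\sim k$, and \emph{modular atoms} $x\equiv_m k$ and $x-y\equiv_m k$, for clocks that are both classical or both integral;
\item \emph{order atoms} $x=0$ and $x\sim y$, for fractional clocks.
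\end{itemize}
Here $a\equiv_m k$ means $\fl a\equiv k \pmod m$. An equality of classical clocks or constants abbreviates two inequalities.

\paragraph{Timed communicating automata.}
A \emph{topology} is a finite directed graph. Its vertices are \emph{processes}, and an edge $c=pq$ is a \emph{channel} from $p$ to $q$. It is a \emph{polyforest} if it has no undirected cycle, where loops and pairs of opposite channels count as cycles. The components of a polyforest are its \emph{polytrees}.

A \tca{} has a finite message alphabet and pairwise disjoint finite sets of \emph{local clocks} $X^p$ and \emph{message clocks} $X^c$, for each process $p$ and channel $c$. Each process $p$ is a finite automaton with an initial location, a final location, and a set of \emph{waiting} locations. Its transitions are labelled by $\op{nop}$, by $\op{test}(\varphi)$ with $\varphi$ over $X^p$, by $\op{reset}(x)$ with $x\in X^p$, by $\op{send}(c,\mathtt m:\psi)$ for an outgoing channel $c$, or by $\op{receive}(c,\mathtt m:\psi)$ for an incoming channel $c$. In the last two cases $\mathtt m$ is a message and $\psi$ is a constraint over $X^p\cup X^c$.

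The topology also marks some channels as having \emph{inequality tests}, and some of these as having \emph{mixed tests}. The marks restrict \emph{receive} constraints on $c$ as follows, for $x\in X^c$ and a local clock $y$:
\begin{itemize}
\item an inequality atom $x\sim k$ may occur only if $c$ has inequality tests;
\item an inequality atom $x-y\sim k$ or $y-x\sim k$ may occur only if $c$ has mixed tests.
\end{itemize}
In \cite{Cle}, inequalities on message clocks in send constraints, and inequalities between two message clocks, also count as inequality tests. We allow them on every channel, which strengthens the decidability claim. Our undecidability proofs put no clocks on unmarked channels, so they apply under either convention.

\paragraph{Semantics.}
A configuration consists of the locations, the values of the local clocks, and a queue for each channel $c$. Each entry of the queue is a message with a valuation of $X^c$. When all processes are in waiting locations, a \emph{delay} may add the same positive rational to all local and message clocks. Any other step is a transition of one process. Tests and resets have their usual meaning. A send appends $\mathtt m$ with any valuation that, together with the local clocks, satisfies $\psi$. A receive removes the oldest entry, which must be $\mathtt m$ with a valuation that, together with the local clocks, satisfies $\psi$.

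A run is \emph{accepting} if it leads from the initial to the final locations, with empty queues and all local clocks zero at both ends. The \tca{} is \emph{non-empty} if it has such a run.

\begin{remark}[Time elapse]\label{rem:elapse}
In \cite{Cle}, time passes along transitions labelled $\op{elapse}$. Our waiting locations are those with an $\op{elapse}$ self-loop. A general $\op{elapse}$ edge that a process takes on its own, as in the desynchronised semantics of \cite{Cle}, is also covered: replace it by a passage through a fresh waiting location.

If instead all processes must take general $\op{elapse}$ edges in lockstep, then the sequences $\op{reset}(z);\op{elapse};\op{test}(z=i)$ for $i=1,2$ act as two distinguishable global ticks. A receiver can use them to pass bits back to its sender. Then $p\to q$ is undecidable even with an untimed channel, as observed for two kinds of ticks in \cite[Sec.~2]{CHSS}. The characterisation therefore cannot hold under that reading.
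\end{remark}

\paragraph{Local runs.}
A clock with value $a$ at date $t$ has \emph{origin} $t-a$. Origins do not change as time passes. Those of message clocks may be negative.

A \emph{local state} of $p$ consists of a location, a date $t^p$, and an origin $o_x\le t^p$ for each $x\in X^p$. A \emph{local run} of $p$ starts in the initial location, with date and origins $0$, and proceeds by delays and transitions. A delay increases $t^p$ and requires a waiting location. A reset sets $o_x:=t^p$. Constraints are evaluated on the values $t^p-o_x$. A send or receive on $c$ consults no queue. It chooses origins $w=(w_x)_{x\in X^c}$, all at most $t^p$, that satisfy its constraint, and it gets the \emph{label} $(\mathtt m,w)$. The local run \emph{accepts at date $T$} if it ends in the final location with its date and all its origins equal to $T$.

A family of local runs, one per process, is \emph{consistent} if they all accept at the same date and, on each channel, the sends and the receives have the same sequence of labels, with the $i$-th send dated no later than the $i$-th receive.

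\begin{lemma}\label{lem:local}
A \tca{} over a polyforest is non-empty iff it has a consistent family.
\end{lemma}
\begin{proof}
The projections of an accepting run form a consistent family. Conversely, order the processes so that each sender precedes its receivers. Sort the transitions of a consistent family by date, then by process, then by position in the local run. Fill the gaps between dates, from $0$ up to $T$, with global delays. During such a gap every local run lets time pass, so every process is in a waiting location. On each channel the $i$-th send precedes the $i$-th receive, which therefore finds the right entry at the front of the queue. All queues are empty at the end.
\end{proof}

\paragraph{Counter automata.}
A \emph{counter automaton} has a finite control and finitely many counters over $\N$. A transition either adds a fixed integer vector, provided that no counter becomes negative, or tests a counter for zero. The automaton is \emph{non-empty} if it has a run from the initial to a final control state with all counters zero at both ends. A \emph{Minsky machine} is a counter automaton with two counters, each of whose transitions increments, decrements, or tests one counter. We rely on three published results.
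\begin{enumerate}
\item[(F1)] Non-emptiness of counter automata is decidable when at most one counter is tested for zero \cite{Rei,Bon}.
\item[(F2)] Non-emptiness of Minsky machines is undecidable \cite{Min}.
\item[(F3)] Over every topology that is not a polyforest, non-emptiness is undecidable even for \tca{} without clocks \cite{BZ,Pac,LMP}.
\end{enumerate}

\section{Main result}

We recall the statement and begin with its negative half.

\thmmain*

The reductions below use classical clocks and the macro \emph{wait $a$}. It enters a fresh waiting location and leaves it by $\op{test}(z=a);\op{reset}(z)$, where $z$ is a local clock reserved for this purpose. The processes involved have no other waiting locations, so the macro takes exactly $a$ time units. Every process not involved has no clocks and a single location, which is initial, final, and waiting.

\begin{proposition}\label{prop:mixed}
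Non-emptiness is undecidable over every topology with a channel $pq$, $p\neq q$, that has mixed tests. In particular, it is undecidable over $p\to q$.
\end{proposition}
\begin{proof}
We simulate a Minsky machine, which we may assume ends by testing both counters for zero. Messages have one clock $x$. Process $p$ repeats ``wait $1$, then send a message with $x=0$'' any number of times, and afterwards repeats ``wait $1$'' any number of times. Thus the $i$-th message has origin $i$.

Process $q$ first waits $1$ and then follows the control graph of the machine, performing one \emph{round} per transition. Between rounds, let $t$ be the current date and $h$ the number of messages received so far. Using Minsky's prime encoding, we represent counter values $v_1,v_2$ by
\[
n:=t-h=2^{v_1}3^{v_2}.
\]
Initially $n=1$. In a round, $q$ resets a local clock $y$ and then receives some number $j\ge1$ of messages, \emph{the last of them under the constraint $x=y$}. That message has origin $h+j$, and $y$ has origin $t$. So the constraint holds exactly when $j=n$.

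Let $b=2$ or $b=3$ be the prime of the counter concerned. During the round $q$ counts the messages modulo $b$ in its finite control, and it waits as follows.
\begin{itemize}
\item For an increment, it waits $b$ after each message.
\item For a decrement, it waits $1$ after every $b$-th message, and requires $b\mid j$.
\item For a zero test, it waits $1$ after each message, and requires $b\nmid j$.
\end{itemize}
The new value of $h$ is $h+n=t$. Hence the new value of $n$ is the duration of the round, which is $bn$, $n/b$, or $n$, respectively. The divisibility conditions say that the counter is positive or zero, as required. In a final state of the machine, $q$ may reset $y$ and stop.

An accepting run of the \tca{} thus spells out an accepting run of the machine. Conversely, given an accepting run of the machine, let $p$ send exactly as many messages as the rounds consume, and then wait until $q$ stops. A round that starts at date $t$ needs only messages sent by date $t$, so it never blocks. The claim follows from (F2).
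\end{proof}

\begin{remark}[The statement in \cite{Cle}]
The topology $p\to q$ is a polytree with one channel, so Proposition~\ref{prop:mixed} contradicts the main theorem of \cite{Cle} however inequality tests are counted. The construction needs only $\op{elapse}$ self-loops, so it does not depend on Remark~\ref{rem:elapse}. The problem can be traced to Sec.~4 of \cite{Cle}, which claims to remove mixed tests. Its penultimate step weakens an equality between a message clock and a local clock to agreement up to a threshold and modulo a constant. Our rounds use this equality on unbounded values.
\end{remark}

\begin{proof}[Proof of the ``only if'' direction of Theorem~\ref{thm:main}]
If (i) fails, use (F3). If (i) holds and (iii) fails, use Proposition~\ref{prop:mixed}. It remains to simulate a Minsky machine on a polytree with two channels $c_1,c_2$ that have inequality tests.

Deleting $c_i$ splits the polytree into a \emph{sender side} and a \emph{receiver side}. Every process of the polytree follows its own copy of the control graph of the machine. It executes a transition $e$ on counter $i$ as follows.
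\begin{enumerate}
\item It waits $1$ if $e$ is an increment and it lies on the receiver side of $c_i$, or if $e$ is a decrement and it lies on the sender side.
\item It receives the message $e$ on every incoming channel, and then sends $e$ on every outgoing channel.
\end{enumerate}
Messages on $c_1$ and $c_2$ have one clock $x$ and are sent with $x=0$. If $e$ is a zero test of counter $i$, its reception on $c_i$ requires $x=0$.

Since the polytree is connected, the messages match only if all its processes execute the same sequence $e_1\cdots e_k$. Let $v_i(j)\in\Z$ be the number of increments minus the number of decrements of counter $i$ in $e_1\cdots e_j$. A wait for counter $i$ shifts one side of $c_i$ against the other, and $c_i$ is the only channel between the two sides. So the $j$-th message is received $v_i(j)$ time units after it is sent on $c_i$, and at its sending date on every channel other than $c_1,c_2$.

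Consequently $e_1\cdots e_k$ yields a consistent family iff it leads to a final state, all $v_i(j)$ are nonnegative, $v_i(j)=0$ whenever $e_j$ tests counter $i$, and $v_1(k)=v_2(k)=0$. The last condition expresses that all processes stop at the same date. Together these conditions say that $e_1\cdots e_k$ is an accepting run of the machine. Lemma~\ref{lem:local} and (F2) give undecidability.
\end{proof}

\paragraph{Plan.}
From now on we fix a \tca{} $\Sys$ that satisfies (i)--(iii). Sec.~\ref{sec:rv} removes the queues. Sec.~\ref{sec:regions} shows that a finite amount of information determines which constraints can be satisfied. Sec.~\ref{sec:counters} builds the counter automaton.

\section{Rendezvous semantics}\label{sec:rv}

Let $\T_1,\dots,\T_r$ be the polytrees of $\Sys$. For each $i<r$, add an unmarked channel, used by no transition, from some process of $\T_{i+1}$ to some process of $\T_i$. This makes the topology connected and does not change the consistent families.

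A \emph{state} is a tuple of local states, one per process. It is \emph{legal} if $t^p\le t^q$ for every channel $pq$. A \emph{rendezvous run} starts from the initial local states and visits only legal states. Each of its steps is either a delay, $\op{nop}$, test, or reset of a single process, or a \emph{handshake}. A handshake is a send and a receive on the same channel with the same label, taken together. The two processes need not have the same date. The run is \emph{accepting} if at its end all processes accept at the same date.

\begin{lemma}\label{lem:schedule}
$\Sys$ is non-empty iff it has an accepting rendezvous run. Such a run can be chosen so that all steps of $\T_1$ come first, then all steps of $\T_2$, and so on.
\end{lemma}
\begin{proof}
The projections of an accepting rendezvous run form a consistent family, because legality dates each send no later than its receive. By Lemma~\ref{lem:local}, it remains to interleave a consistent family, accepting at some date $T$, into a rendezvous run.

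For a single polytree we use induction on the number of channels. With no channel there is nothing to do. Otherwise delete a channel $c=pq$, and regard the sends and receives on $c$ as ordinary local steps. By induction, the side of $p$ and the side of $q$ have interleavings
\[
\alpha_0\,s_1\,\alpha_1\cdots s_k\,\alpha_k
\qquad\text{and}\qquad
\beta_0\,r_1\,\beta_1\cdots r_k\,\beta_k,
\]
where the $s_i$ and $r_i$ are the sends and receives on $c$. Merge them as
\[
\beta_0\,\alpha_0\,(s_1,r_1)\,\beta_1\,\alpha_1\cdots(s_k,r_k)\,\beta_k\,\alpha_k .
\]
Every other channel lies within one side, so we only have to check $t^p\le t^q$. During $\beta_i$, the date $t^p$ is fixed and $t^q$ can only grow. During $\alpha_i$ with $i<k$, the date $t^p$ is at most that of $s_{i+1}$, hence at most that of $r_{i+1}$, which is $t^q$. During $\alpha_k$ we have $t^p\le T=t^q$.

Finally, concatenate the interleavings of $\T_1,\dots,\T_r$. The added channels respect legality, because $\T_{i+1}$ stays at date $0$ until all of $\T_i$ has reached date $T$.
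\end{proof}

\section{Regions}\label{sec:regions}

Let $M\ge1$ be a common multiple of the moduli in $\Sys$. Let $K\geq2$ be an integer with $K\ge|k|+2$ for every constant $k$ of an inequality atom. Let $d$ bound the number of message clocks of each channel, and put
\[
B=d(K+M),\qquad N=K+2B.
\]
The \emph{$K$-truncation} of an integer $a$ is $\max(-K,\min(K,a))$, and likewise for $N$. If $|j|\le 2B$, then $j$ and the $N$-truncation of $a$ determine the $K$-truncation of $a+j$.

The \emph{variables} of a process $p$ are $t^p$ and the origins $o_x$ for $x\in X^p$. The \emph{region} of a state records:
\begin{enumerate}
\item[(R1)] the locations;
\item[(R2)] the order, with ties, among $0$ and the fractional parts of all variables of all processes;
\item[(R3)] $\fl u\bmod M$ for every variable $u$;
\item[(R4)] the $N$-truncation of $\fl u-\fl v$ for all variables $u,v$ of the same process.
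\end{enumerate}
There are finitely many regions. The \emph{lag} of a channel $c=pq$ is $n_c=\fl{t^q-t^p}$. A state is legal iff all its lags are nonnegative.

\begin{lemma}\label{lem:atoms}
Consider an atom evaluated at date $t$ on clocks with origins $o_x,o_y$. Put $D=\fl t-\fl{o_x}$ if it mentions only $x$, and $D=\fl{o_y}-\fl{o_x}$ if it mentions $x-y$. Its truth value is computable from the order of $\fr t,\fr{o_x},\fr{o_y}$, together with $D\bmod M$ for a modular atom and the $K$-truncation of $D$ for an inequality atom.
\end{lemma}
\begin{proof}
For order atoms this follows from the second identity in \eqref{eq:carry}. In the other atoms, the quantity compared with $k$ is one of
\[
t-o_x,\qquad o_y-o_x,\qquad \fl{t-o_x},\qquad \fl{t-o_x}-\fl{t-o_y}.
\]
By \eqref{eq:carry} it equals $D+\varepsilon$ with $|\varepsilon|\le1$, and the order of the fractional parts determines $\fl\varepsilon$ and whether $\varepsilon$ is an integer. This settles modular atoms, and inequality atoms when $|D|<K$. When $|D|\ge K\ge|k|+2$, only the sign of $D$ matters.
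\end{proof}

In particular, the region decides every local test. The next lemma does the same for handshakes. It is the only place where condition (iii) is used.

\begin{lemma}\label{lem:handshake}
Let $c=pq$. Whether two transitions $\op{send}(c,\mathtt m:\psi)$ and $\op{receive}(c,\mathtt m:\psi')$ can form a handshake in a legal state is computable from the region of that state and, if $c$ has inequality tests, from $\min(n_c,N)$.
\end{lemma}
\begin{proof}
The locations are given by (R1). We must decide whether there is a \emph{witness}: a tuple of origins $w=(w_x)_{x\in X^c}$, all at most $t^p$, such that $\psi$ holds at date $t^p$ and $\psi'$ holds at date $t^q$. We treat $w_x\le t^p$ as one more inequality atom of $\psi$, namely $x\ge0$ read classically. Let $U$ consist of the variables of $p$ and the $w_x$. Since there are no mixed tests, Lemma~\ref{lem:atoms} shows that the inequality atoms need only the $K$-truncations of the following differences $\fl u-\fl v$:
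\begin{enumerate}
\item[(a)] those where $u,v$ are variables of $q$;
\item[(b)] those where $u,v\in U$;
\item[(c)] $\fl{t^q}-\fl{w_x}$, and these only if $c$ has inequality tests.
\end{enumerate}

\emph{If there is a witness, there is one close to the variables of $p$.}
Choose a witness that maximises the integer $\sum_x\fl{w_x}$. This is possible because $w_x\le t^p$. Join two elements of $U$ by an edge if their integral parts differ by at most $K+M$. Suppose that some connected component $Z$ contains no variable of $p$, and add $M$ to all its elements. Fractional parts and residues modulo $M$ do not change. Neither do the differences (a), the differences within $Z$, or those not involving $Z$. A difference (b) between $Z$ and $U\setminus Z$ had absolute value above $K+M$, so it keeps its sign and its absolute value stays above $K$. For $w_x\in Z$, the difference (c) is at least $\fl{t^p}-\fl{w_x}$, so it exceeds $K$ both before and after. We thus obtain another witness, contradicting maximality.

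Hence every $w_x$ is connected to a variable $a_x$ of $p$ by a path of at most $d$ edges, and
\begin{equation}\label{eq:anchor}
\fl{w_x}=\fl{a_x}+j_x\qquad\text{with } |j_x|\le B .
\end{equation}

\emph{Such witnesses can be searched for.}
Enumerate all choices of the $a_x$ and $j_x$, and all ways of inserting the fractional parts $\fr{w_x}$ into the order (R2), none below $0$. There are finitely many choices. Each is realised by some $w$, because $\Q\cap[0,1)$ is dense and has no maximum. For each choice we evaluate $\psi$ and $\psi'$ by Lemma~\ref{lem:atoms}. The order of the fractional parts is known, and the residues follow from (R3) and \eqref{eq:anchor}. A difference (a) or (b) is a difference recorded in (R4) plus a known integer of absolute value at most $2B$, so its $K$-truncation is known. For (c), we have by \eqref{eq:carry}
\[
\fl{t^q}-\fl{w_x}
=\Bigl(n_c+\bigl[\fr{t^q}<\fr{t^p}\bigr]+\bigl(\fl{t^p}-\fl{a_x}\bigr)\Bigr)-j_x .
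\]
The three summands in the large parentheses are nonnegative. So $\min(n_c,N)$, (R2), and (R4) determine the $N$-truncation of their sum, and hence the $K$-truncation of (c).
\end{proof}

\section{Simulating the rendezvous semantics with counters}\label{sec:counters}

We may assume that no delay of $p$ goes beyond $\fl{t^p}+1$. Indeed, a longer delay can be cut at the integers, and the intermediate states are legal.

We define a counter automaton $\V$ that keeps the region in its control and has one counter for each lag $n_c$. It starts in the region of the initial state. A region is final if all locations are final, all variables have the same fractional part, and all entries of (R4) are zero. The moves of $\V$ are as follows.
\begin{enumerate}
\item A $\op{nop}$, test, or handshake changes only (R1). Lemmas~\ref{lem:atoms} and~\ref{lem:handshake} tell whether it is enabled. If its channel $c$ has inequality tests, a handshake first determines $\min(n_c,N)$, using auxiliary control states. To check $n_c=j$ for $j<N$, subtract $j$, test for zero, and add $j$. To check $n_c\ge N$, subtract $N$ and add it back.
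\item A transition $\op{reset}(x)$ of $p$ updates (R1) and copies the data of $t^p$ to $o_x$ in (R2)--(R4).
\item A delay of $p$ that stays below $\fl{t^p}+1$ changes only (R2). The automaton inserts a new point anywhere strictly above $\fr{t^p}$, ties allowed, and lets it replace $\fr{t^p}$.
\item A delay of $p$ to the date $\fl{t^p}+1$ moves $\fr{t^p}$ to $0$ in (R2) and increments the residue of $\fl{t^p}$ in (R3). In (R4), each entry for $\fl{t^p}-\fl{o_x}$ is nonnegative and is incremented unless it is already $N$. The opposite entries change accordingly.
\end{enumerate}
Moves 3 and 4 require $p$ to be in a waiting location, and they also update the counters. By \eqref{eq:carry}, the lag of any channel from $p'$ to $q'$ is
\[
\fl{t^{q'}}-\fl{t^{p'}}-\bigl[\fr{t^{q'}}<\fr{t^{p'}}\bigr].
\]
Its change is therefore determined by the kind of move and by the orders (R2) before and after. The automaton adds these changes to the counters.

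\begin{lemma}\label{lem:simulation}
For a legal state $s$, let $\pi(s)$ be the configuration of $\V$ formed by its region and its lags. The moves of $\V$ from $\pi(s)$ lead exactly to the configurations $\pi(s')$ such that there is a rendezvous step from $s$ to $s'$. Moreover, $s$ is accepting iff $\pi(s)$ has a final region and zero counters.
\end{lemma}
\begin{proof}
Steps of kinds 1 and 2 leave the dates unchanged, and the corresponding moves are exact by Lemmas~\ref{lem:atoms} and~\ref{lem:handshake}. Every delay is described by a move of kind 3 or 4. Conversely, a move of kind 4 specifies a unique delay, and every position chosen in a move of kind 3 is realised by some delay, by density. The delay leads to a legal state iff all new lags are nonnegative, that is, iff the counter update is allowed.

If $\pi(s)$ has a final region, then all variables of each process are equal, and all dates have the same fractional part. Zero lags then give $t^p=t^q$ along every channel. The topology is connected, so all dates are equal and $s$ is accepting. The converse is immediate.
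\end{proof}

\begin{proof}[Proof of the ``if'' direction of Theorem~\ref{thm:main}]
By Lemma~\ref{lem:simulation} and induction on the length of runs, the accepting runs of $\V$ are the images of the accepting rendezvous runs. By Lemma~\ref{lem:schedule}, $\V$ is therefore non-empty iff $\Sys$ is. By the same lemma, this remains true if we divide the runs of $\V$ into phases $1,\dots,r$, recorded in the control, and let only the processes of $\T_i$ move in phase $i$.

By (ii), at most one counter belonging to $\T_i$ is tested for zero. It is tested and modified only in phase $i$, so in an accepting run it is zero at both ends of that phase. We may thus store all the tested counters in a single counter, provided that we test it for zero at each change of phase. The resulting automaton is computable from $\Sys$ and tests only one counter for zero. Its non-emptiness is decidable by (F1).
\end{proof}

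\end{document}
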